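\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\maxm}{\mathfrak{m}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Murphy's law for highest weight modules]
{Murphy's law for highest weight modules of Generalized Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
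For a symmetrizable Borcherds-Cartan matrix, the singular vectors of Verma modules are governed by the linear equations of Kac and Kazhdan. It is shown that without symmetrizability arbitrary polynomial equations occur. Every singularity of finite type over $\bbQ$ is the deformation space of a simple highest weight module. Every affine variety over $\bbQ$ is the closure of the set of highest weights having one given normalized character. For a suitable Kac-Moody algebra, no algorithm decides whether there is an integral weight with prescribed singular vectors. In characteristic $p$, the weights of Weyl modules with prescribed primitive vectors can count the $\bbF_p$-points of any affine scheme.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In 1979 Kac and Kazhdan \cite{KK} determined when a Verma module over a symmetrizable contragredient Lie algebra has a singular vector of a given weight. The answer is a finite list of systems of \emph{linear} equations in the highest weight, and it rests on the Casimir operator. It covers Kac-Moody algebras as well as Borcherds' generalization \cite{B}, in which imaginary simple roots are allowed. It is the starting point for the linkage principle and for character formulae of Kazhdan-Lusztig type, such as those of Kashiwara \cite{Ka} and Naito \cite{N}.

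\subsection{}
When the Cartan matrix is not symmetrizable there is no such Casimir operator. Nevertheless much of the theory survives. Kumar \cite{Ku} and Mathieu \cite{M} proved the Weyl-Kac formula for the maximal integrable modules. Littelmann's path model \cite{L} makes no use of an invariant form. Joseph and Lamprou \cite{JL} extended it to every Borcherds-Cartan matrix and showed that its characters are given by Borcherds' formula. Recently Chen, Su and Yang \cite{CSY} proved that the Serre relations define every Kac-Moody algebra.

One is thus led to ask whether symmetrizability is only a convenience. Is the whole of highest weight theory controlled by root combinatorics, as the crystals of \cite{JL} are?

\subsection{}
We show that the answer is negative, in the strongest form one could ask for. Let $L(\lambda)$ be the simple module of highest weight $\lambda$, and call $e^{-\lambda}\car L(\lambda)$ its normalized character. Our main result is Theorem \ref{murphy}. It embeds an arbitrary affine scheme $X$ of finite type over $\bbQ$ in the dual of the Cartan subalgebra of a generalized Kac-Moody algebra. On any prescribed compact subset of $X(\bbC)$ the normalized character is constant, and this character occurs nowhere outside $X$. At each point $\lambda$ of that subset, the deformation ring of $L(\lambda)$ is the completed local ring of $X$. So simple highest weight modules obey Murphy's law in the sense of Vakil \cite{V}, and no smooth factors are needed.

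Theorem \ref{km} treats Kac-Moody algebras proper. There the weights having singular vectors in a prescribed finite set of depths can form any affine variety over $\bbQ$. Deciding whether such a weight can be chosen integral is therefore Hilbert's tenth problem (Corollary \ref{undecidable}), whereas in the symmetrizable case it is linear algebra. The same phenomenon reaches the integrable modules once they are reduced modulo a prime (Corollary \ref{modp}).

\subsection{}
The source of the non-linearity is a single triangle in the Dynkin diagram, whose singular vectors occur along a quadric. Non-linear factors of Shapovalov determinants have been met before, for superalgebras, by Gorelik and Serganova \cite{GS}. Combining copies of our quadric to simulate a system of equations follows the pattern of Mn\"ev's universality theorem \cite{Mn}.

The real difficulty lies elsewhere. The character and the deformations of $L(\lambda)$ depend on \emph{all} weight spaces. One must therefore exclude unwanted singular vectors in infinitely many depths, and no Casimir operator is available. We do this in two steps. A degree count shows that singular vectors are detected by limits of solutions of Bethe equations (Proposition \ref{resultant}). A maximum principle for these equations then confines the singular vectors to finitely many depths (Proposition \ref{confine}). The Bethe vectors themselves are those of Schechtman and Varchenko \cite{SV}. The matrices we obtain have all entries negative; in rank two, where they are always symmetrizable, such matrices are studied in \cite{PST}.

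\subsection{}
Theorem \ref{murphy} makes essential use of imaginary simple roots, and we do not prove its analogue for Kac-Moody algebras proper. Nor do we know whether the irreducibility of a given Verma module of integral highest weight is decidable in the non-symmetrizable case.

\section{Preliminaries}

\subsection{Generalized Kac-Moody algebras}
The base field is $\bbC$, except in part of section \ref{kacmoody}.

\subsubsection{}
Let $I$ be a finite set. As in \cite{JL}, a \emph{Borcherds-Cartan matrix} is an integer matrix $A=(a_{ij})_{i,j\in I}$ such that $a_{ii}=2$ or $a_{ii}\leq 0$, while for $i\neq j$ one has $a_{ij}\leq 0$, with $a_{ij}=0$ exactly when $a_{ji}=0$. It is a \emph{generalized Cartan matrix} if $a_{ii}=2$ for all $i$.

Choose a realization $(\lieh,\{\alpha_i\},\{\alpha_i^\vee\})$, with $\alpha_i^\vee(\alpha_j)=a_{ij}$. Let $\tilde\lieg$ be the Lie algebra generated by $\lieh$ and $e_i,f_i$, $i\in I$, with the relations
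$$[\lieh,\lieh]=0,\quad [h,e_i]=\alpha_i(h)e_i,\quad [h,f_i]=-\alpha_i(h)f_i,\quad [e_i,f_j]=\delta_{ij}\alpha_i^\vee .$$
Let $\lieg=\lien^-\oplus\lieh\oplus\lien^+$ be its quotient by the largest ideal meeting $\lieh$ trivially \cite[Chapter 1]{Kac}.

Set $Q^+=\sum\bbN\alpha_i$, and write $\beta\preceq\gamma$ if $\gamma-\beta\in Q^+$. The \emph{labels} of $\lambda\in\lieh^*$ are the numbers $\lambda_i=\alpha_i^\vee(\lambda)$. We call $\lambda$ \emph{integral} if they are integers.

\subsubsection{}
Let $M(\lambda)$ be the Verma module, $v_\lambda$ its generator, $N(\lambda)$ its maximal submodule and $L(\lambda)=M(\lambda)/N(\lambda)$. A vector of weight $\lambda-\gamma$ in one of these modules is said to have \emph{depth} $\gamma$. The corresponding weight spaces are denoted by $M(\lambda)^\gamma$, and so on. A \emph{singular vector} is a non-zero weight vector killed by all the $e_i$. Let $V_\gamma$ be the set of $\lambda$ for which $M(\lambda)$ has a singular vector of depth $\gamma$.

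\subsubsection{}\label{kk}
The following is used only for comparison. Suppose that $A$ is symmetrizable, with invariant form $(\,,)$ and Weyl vector $\rho$. By \cite[Section 4]{KK}, one has $\lambda\in V_\gamma$ if and only if $\gamma=n_1\beta_1+\dots+n_k\beta_k$ for some positive roots $\beta_j$ and positive integers $n_j$ satisfying
$$2(\lambda+\rho-n_1\beta_1-\dots-n_{j-1}\beta_{j-1},\beta_j)=n_j(\beta_j,\beta_j),\qquad 1\leq j\leq k.$$
Thus $V_\gamma$ is a finite union of affine subspaces, given by computable rational equations in the labels.

\subsection{Deformations}
Let $R$ be a finite dimensional commutative local $\bbC$-algebra, with maximal ideal $\maxm$. A \emph{deformation} of a $\lieg$-module $L$ over $R$ is a $\lieg\otimes R$-module $\cL$, free over $R$, together with an isomorphism $\cL/\maxm\cL\simeq L$. Suppose that the isomorphism classes of deformations over $R$ correspond, naturally in $R$, to the local homomorphisms $\mathcal O\to R$, for some complete local ring $\mathcal O$. Then $\mathcal O$ is called the \emph{deformation ring} of $L$. Its tangent space is $\operatorname{Ext}^1_\lieg(L,L)$.

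\section{The equations of a singular vector}

\subsection{A square matrix}

\subsubsection{}\label{Phi}
Fix $n\geq 1$ and set $[n]=\{1,\dots,n\}$. Take parameters $\ell_r$ and $b_{rs}$, for $r\neq s$ in $[n]$. We call $(\ell_r,(b_{rs})_{s\neq r})$ the $r$th \emph{row} of parameters. If $\sigma=(\sigma_1,\dots,\sigma_n)$ is an ordering of $[n]$, we write $s<_\sigma r$ when $s$ comes before $r$.

Let $r\in[n]$ and let $\tau$ be an ordering of $[n]\setminus\{r\}$. For $0\leq k\leq n-1$, let $\tau^k$ be obtained by inserting $r$ after the first $k$ terms of $\tau$. For a function $y$ on the orderings of $[n]$, set
\begin{equation}\label{defPhi}
(\Phi y)(r,\tau)=\sum_{k=0}^{n-1}(\ell_r+b_{r\tau_1}+\dots+b_{r\tau_k})\,y(\tau^k).
\end{equation}
There are $n!$ pairs $(r,\tau)$, so $\Phi$ is a square matrix. Its determinant $D$ is homogeneous of degree $(n-1)!$ in each row of parameters.

\subsubsection{}\label{colour}
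Let $F=\bigoplus_{\gamma\in Q^+}F_\gamma$ be the free associative algebra on the $f_i$. The Verma module of $\tilde\lieg$ is $Fv_\lambda\simeq F$. For a word $w=(i_1,\dots,i_n)$ set $f_w=f_{i_n}\cdots f_{i_1}$, and let $w\setminus k$ denote $w$ with its $k$th letter deleted. Then
$$e_if_wv_\lambda=\sum_{k:\,i_k=i}(\lambda_i-a_{ii_1}-\dots-a_{ii_{k-1}})f_{w\setminus k}v_\lambda .$$
For $\gamma\neq0$ the $e_i$ therefore define a linear map
$$\Phi_\gamma(\lambda):F_\gamma\longrightarrow\bigoplus_{i\in I}F_{\gamma-\alpha_i}.$$
Its source and target have the same dimension, and its entries are polynomials in the labels.

Choose $\kappa:[n]\to I$ with $\sum_r\alpha_{\kappa(r)}=\gamma$, and take the parameters
\begin{equation}\label{params}
\ell_r=\lambda_{\kappa(r)},\qquad b_{rs}=-a_{\kappa(r)\kappa(s)}.
\end{equation}
If $\sum_wy_wf_w$ is in the kernel of $\Phi_\gamma(\lambda)$, then $\sigma\mapsto y_{\kappa(\sigma)}$ is in the kernel of $\Phi$. Hence \emph{$\Phi_\gamma(\lambda)$ is bijective whenever $D\neq0$ at the parameters \eqref{params}}. If $\kappa$ is injective, then $\Phi_\gamma(\lambda)$ is just $\Phi$.

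\subsubsection{}\label{positive}
\begin{lemma}
If all the $\ell_r$ and $b_{rs}$ are positive real numbers, then $D\neq0$.
\end{lemma}
\begin{proof}
For orderings $\pi,\sigma$ of $[n]$, set
$$G(\pi,\sigma)=\prod_{r\in[n]}\Big(\ell_r+\sum_{s<_\pi r,\ s<_\sigma r}b_{rs}\Big).$$
Let $r$ be the last term of $\pi$. The factor indexed by $r$ is $\ell_r+\sum_{s<_\sigma r}b_{rs}$. The other factors depend only on the ordering which $\sigma$ induces on $[n]\setminus\{r\}$. Hence $\sum_\sigma G(\pi,\sigma)y(\sigma)$ is a linear combination of the $(\Phi y)(r,\tau)$. It is thus enough to show that $G$ is positive definite.

Expanding the product gives
$$G(\pi,\sigma)=\sum_\varphi c_\varphi\,\chi_\varphi(\pi)\chi_\varphi(\sigma).$$
Here $\varphi$ runs over the maps $[n]\to\{0\}\cup[n]$ without fixed points, and $c_\varphi>0$. The function $\chi_\varphi$ is the indicator of the set of $\sigma$ such that $\varphi(r)<_\sigma r$ whenever $\varphi(r)\neq0$. If $\varphi$ sends $\sigma_1$ to $0$ and every other $\sigma_k$ to $\sigma_{k-1}$, then $\chi_\varphi$ is the indicator of $\{\sigma\}$. So $G$ is the sum of a positive diagonal matrix and a positive semidefinite matrix.
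\end{proof}

\noindent{\bf Remark.} $G$ is the Gram matrix of the contravariant form. Its positivity for dominant integral weights of Kac-Moody algebras is proved by a different method in \cite{CSY}.

\subsubsection{}\label{free}
Call $\gamma\in Q^+$ \emph{free} if all the numbers $b_{rs}$ in \eqref{params} are positive. If all entries of $A$ are negative, then every $\gamma$ is free.

\begin{corollary}
Let $\gamma$ be free. Then $F_\gamma\to M(\lambda)^\gamma$ is bijective for every $\lambda$. If all labels of $\lambda$ are positive, then $F_\gamma\to L(\lambda)^\gamma$ is also bijective.
\end{corollary}
\begin{proof}
Suppose that the labels are positive. Every $\beta\preceq\gamma$ is free, so $\Phi_\beta(\lambda)$ is injective for $0\neq\beta\preceq\gamma$. By induction on $\beta$, a proper submodule of $Fv_\lambda$ has no non-zero vector of depth $\beta\preceq\gamma$. This gives the second assertion. The first follows, because the kernel of $F\to U(\lien^-)$ does not depend on $\lambda$.
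\end{proof}

In particular, for free $\gamma\neq0$ one has $\lambda\in V_\gamma$ if and only if $\det\Phi_\gamma(\lambda)=0$.

\subsection{The Bethe equations}

\subsubsection{}\label{bethe}
Let $t_1,\dots,t_n$ be distinct non-zero complex numbers, and set $u_{rs}=t_r/(t_r-t_s)$. Then
\begin{equation}\label{half}
u_{rs}+u_{sr}=1,\qquad \re u_{rs}=\frac12+\frac{|t_r|^2-|t_s|^2}{2|t_r-t_s|^2}.
\end{equation}
The \emph{Bethe equations} are
\begin{equation}\label{BE}
\ell_r+\sum_{s\neq r}b_{rs}u_{rs}=0,\qquad r\in[n].
\end{equation}
They are invariant under a common rescaling of the $t_r$. Following \cite{SV}, set
$$y_t(\sigma)=\frac1{t_{\sigma_1}(t_{\sigma_2}-t_{\sigma_1})\cdots(t_{\sigma_n}-t_{\sigma_{n-1}})}.$$
No symmetry of the $b_{rs}$ is needed for the following.

\begin{lemma}
If $t$ satisfies \eqref{BE}, then $\Phi y_t=0$.
\end{lemma}
\begin{proof}
Fix $(r,\tau)$. Define $y_t(\tau)$ by the same formula and put $t_{\tau_0}=0$. Then
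$$y_t(\tau^k)=y_t(\tau)\Big(\frac1{t_r-t_{\tau_k}}-\frac1{t_r-t_{\tau_{k+1}}}\Big),$$
where the second term is omitted when $k=n-1$. The sum over $k\geq j$ telescopes to $y_t(\tau)/(t_r-t_{\tau_j})$. Hence
$$(\Phi y_t)(r,\tau)=\frac{y_t(\tau)}{t_r}\Big(\ell_r+\sum_{s\neq r}b_{rs}u_{rs}\Big)=0.\qedhere$$
\end{proof}

\subsubsection{}\label{resultant}
Let $\cB\subset\bbC^{n^2}$ be the set of parameters for which \eqref{BE} has a solution.

\begin{proposition}
The zero set of $D$ is the closure of $\cB$ in the usual topology.
\end{proposition}
\begin{proof}
This is clear for $n=1$, so take $n\geq2$. The equations \eqref{BE} express $\ell$ in terms of $b$ and $t$. Thus $\cB$ is the image of an irreducible variety, and its closure $\overline\cB$ is an irreducible variety, the same for the usual and the Zariski topology. By Lemmas \ref{bethe} and \ref{positive}, $D$ is a non-zero polynomial vanishing on $\overline\cB$.

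Give all the parameters in the first $n-1$ rows the value $1$, and put $t_n=1$. The first $n-1$ Bethe equations then say that $(t_1,\dots,t_{n-1})$ is a critical point of
$$\sum_{r<n}\log t_r+\sum_{r<s\leq n}\log|t_r-t_s|.$$
The points of $]0,1[^{\,n-1}$ with distinct coordinates form $(n-1)!$ open simplices. On each of them this function has negative definite Hessian and tends to $-\infty$ at the boundary. We obtain $(n-1)!$ non-degenerate solutions; this is the classical argument of Stieltjes, see \cite{Var}. By the implicit function theorem, they persist when the first $n-1$ rows vary in a small complex open set $U$.

For each such solution the last Bethe equation is
$$\ell_n+\sum_{s<n}\frac{b_{ns}}{1-t_s}=0.$$
This is a hyperplane in the space of the last row, and distinct solutions give distinct hyperplanes. So over every point of $U$ the set $\cB$ contains $(n-1)!$ hyperplanes. It follows that $\overline\cB$ is a hypersurface, and that its irreducible equation $D'$ has degree at least $(n-1)!$ in the last row. By symmetry the same holds for every row.

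Now $D'$ divides $D$, and $D$ has degree $(n-1)!$ in each row. Hence $D/D'$ is constant.
\end{proof}

\subsubsection{}\label{relax}
\begin{lemma}
Suppose that $D=0$ at a point where all the $b_{rs}$ are real and positive. After renumbering $[n]$, there are real numbers $\theta_{rs}$, for $r\neq s$, such that
$$\theta_{rs}+\theta_{sr}=1,\qquad \theta_{rs}\geq\tfrac12\ \text{ if }r<s,\qquad \re\ell_r+\sum_{s\neq r}b_{rs}\theta_{rs}=0 .$$
\end{lemma}
\begin{proof}
By Proposition \ref{resultant}, our point is the limit of a sequence in $\cB$. Choose a solution $t$ for each term of the sequence. We shall pass to subsequences without further mention.

We claim that the $u_{rs}$ are bounded. If not, we may assume that $\max|u_{rs}|=1/\varepsilon$ is always attained at the same pair $(r_0,s_0)$, and that $\varepsilon\to0$. Rescale $t$ so that $t_{r_0}=1$, and put $z_r=(t_r-1)/\varepsilon$. Then $z_{r_0}=0$ and $|z_{s_0}|=1$. We may assume that each $z_r$ tends to some $\zeta_r\in\bbC\cup\{\infty\}$. Let $T$ be the set of $r$ for which $\zeta_r$ is finite; it contains $r_0$ and $s_0$.

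For $r\in T$ one has $t_r\to1$ and $\varepsilon u_{rs}=t_r/(z_r-z_s)$. Since $|\varepsilon u_{rs}|\leq1$, the $\zeta_r$ with $r\in T$ are distinct. Multiplying \eqref{BE} by $\varepsilon$ and passing to the limit gives
$$\sum_{s\in T\setminus\{r\}}\frac{b_{rs}}{\zeta_r-\zeta_s}=0,\qquad r\in T.$$
Take $r\in T$ with $|\zeta_r|$ maximal and multiply this equation by $\zeta_r$. As in \eqref{half}, the term indexed by $s$ then has real part at least $b_{rs}/2>0$. This contradiction proves the claim.

We may now assume that the $u_{rs}$ converge and, after renumbering, that $|t_1|\geq\dots\geq|t_n|$ throughout the sequence. Take $\theta_{rs}=\lim\re u_{rs}$ and use \eqref{half} and \eqref{BE}.
\end{proof}

\subsection{Confinement of singular vectors}

\subsubsection{}
Let $\Gamma$ be a graph with vertex set $I$, without loops. A \emph{clique} is a non-empty set of pairwise adjacent vertices. We identify a clique with the sum of the corresponding simple roots.

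\subsubsection{}\label{confine}
The next proposition takes the place of the Casimir operator. Its bound does not depend on $\gamma$.

\begin{proposition}
Let $b,C\geq1$ and $B>2C(1+b)^{|I|-1}$. Suppose that $1\leq-a_{ij}\leq b$ whenever $i,j$ are adjacent in $\Gamma$, and that $-a_{ij}\geq B$ for all other pairs, including $i=j$. Suppose also that $|\lambda_i|\leq C$ for all $i$. Then $\Phi_\gamma(\lambda)$ is bijective for every non-zero $\gamma\in Q^+$ which is not a clique.
\end{proposition}
\begin{proof}
Suppose not. Then $D=0$ at the parameters \eqref{params}, and we take the numbering and the $\theta_{rs}$ provided by Lemma \ref{relax}.

Call a pair $r\neq s$ \emph{bad} if $\kappa(r)$ and $\kappa(s)$ are equal or non-adjacent. Bad pairs exist, since $\gamma$ is not a clique. Let $m$ be the least index belonging to a bad pair. Then $\kappa(1),\dots,\kappa(m)$ are distinct, so $m\leq|I|$.

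Set $R_r=\sum_{s>r}b_{rs}\theta_{rs}$. All the terms are positive and $b_{rs}\geq1$, so $\theta_{rs}\leq R_r$ for $s>r$. If $s<r\leq m$, then the pair $r,s$ is not bad, so $b_{rs}\leq b$. Hence for $r\leq m$,
$$R_r=-\re\ell_r+\sum_{s<r}b_{rs}(\theta_{sr}-1)\leq C+b\sum_{s<r}R_s .$$
By induction, $R_m\leq C(1+b)^{m-1}<B/2$. On the other hand $m$ forms a bad pair with some $s>m$, and so $R_m\geq b_{ms}\theta_{ms}\geq B/2$. This is a contradiction.
\end{proof}

\section{Simple modules with a resolution of length one}

In this section all entries of $A$ are negative, so $M(\lambda)=Fv_\lambda$ by Corollary \ref{free}. Fix $\lambda$, and let $\cS$ be the set of $\gamma\neq0$ for which $\Phi_\gamma(\lambda)$ is not bijective. We assume that \emph{$\cS$ is finite and that its elements are pairwise incomparable for $\preceq$}. For $\gamma\in\cS$ set $m_\gamma=\dim\ker\Phi_\gamma(\lambda)$.

\subsection{The character}

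\subsubsection{}\label{resolution}
\begin{lemma}
For $\gamma\in\cS$ one has $N(\lambda)^{\gamma-\alpha_i}=0$ for all $i$, and $N(\lambda)^\gamma=\ker\Phi_\gamma(\lambda)$. There is an exact sequence
$$0\longrightarrow\bigoplus_{\gamma\in\cS}M(\lambda-\gamma)^{\oplus m_\gamma}\longrightarrow M(\lambda)\longrightarrow L(\lambda)\longrightarrow0 .$$
\end{lemma}
\begin{proof}
Write $N=N(\lambda)$. A vector $u$ of depth $\beta\neq0$ lies in $N$ if and only if all the $e_iu$ do. By induction, $N^\beta=0$ unless $\gamma\preceq\beta$ for some $\gamma\in\cS$. Since the elements of $\cS$ are incomparable, the first assertion follows.

If $\beta\notin\cS$ and $\beta\neq0$, then $\Phi_\beta(\lambda)$ maps $N^\beta$ bijectively onto $\bigoplus_iN^{\beta-\alpha_i}$. Since $F$ is free, the sum $\sum_if_iN^{\beta-\alpha_i}$ is direct. It lies in $N^\beta$ and has the same dimension, so
$$N^\beta=\bigoplus_{i\in I}f_iN^{\beta-\alpha_i}.$$
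By induction on $\beta$, the multiplication map $\bigoplus_{\gamma\in\cS}F\otimes N^\gamma\to N$ is bijective in every depth. The non-zero vectors of $N^\gamma$ are singular, so this is the required sequence.
\end{proof}

\subsection{The deformation ring}

\subsubsection{}\label{defring}
Let $\widehat{\mathcal O}_\lambda$ be the completed local ring of $\lieh^*$ at $\lambda$. For $\gamma\in\cS$, let $J_\gamma\subset\widehat{\mathcal O}_\lambda$ be the ideal generated by the minors of $\Phi_\gamma$ of size $\dim F_\gamma-m_\gamma+1$. By row and column operations near $\lambda$ we can bring $\Phi_\gamma$ to the form $\operatorname{diag}(1,\dots,1,\Psi_\gamma)$, where $\Psi_\gamma$ is a square matrix of size $m_\gamma$ vanishing at $\lambda$. The entries of $\Psi_\gamma$ generate $J_\gamma$.

\begin{proposition}
The deformation ring of $L(\lambda)$ is $\widehat{\mathcal O}_\lambda/\sum_{\gamma\in\cS}J_\gamma$.
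\end{proposition}
\begin{proof}
Let $\cL$ be a deformation over $R$. The quotients $\maxm^k\cL/\maxm^{k+1}\cL$ are finite direct sums of copies of $L(\lambda)$. So $\cL$ is the direct sum of its generalized weight spaces $\cL^\beta$, and $\cL^\beta$ is $R$-free of rank $\dim L(\lambda)^\beta$.

Choose $v\in\cL^0$ lifting $v_\lambda$. It is killed by the $e_i$, and $\lieh$ acts on $\cL^0=Rv$ through a linear map $\lambda_R:\lieh\to R$ lifting $\lambda$. We may regard $\lambda_R$ as a local homomorphism $\widehat{\mathcal O}_\lambda\to R$. Let $M_R=R\otimes F$ be the Verma module of highest weight $\lambda_R$. It maps onto $\cL$, by Nakayama's lemma. Let $N_R$ be the kernel. Each $N_R^\beta$ is a direct summand of $M_R^\beta$ which reduces to $N(\lambda)^\beta$ modulo $\maxm$.

Take $\gamma\in\cS$. By Lemma \ref{resolution} we have $N_R^{\gamma-\alpha_i}=0$ for all $i$. Hence
$$N_R^\gamma\subset\ker\Phi_\gamma(\lambda_R)\simeq\ker\Psi_\gamma(\lambda_R)\subset R^{m_\gamma}.$$
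The two extreme terms have the same dimension over $\bbC$. Therefore $\Psi_\gamma(\lambda_R)=0$ and $N_R^\gamma=\ker\Phi_\gamma(\lambda_R)$. By Lemma \ref{resolution} and Nakayama's lemma, these kernels generate $N_R$. Thus $\lambda_R$ kills every $J_\gamma$, and it determines $\cL$ up to isomorphism.

Conversely, suppose that $\lambda_R$ kills every $J_\gamma$. Then $\ker\Phi_\gamma(\lambda_R)$ is a free direct summand of $M_R^\gamma$ lifting $N(\lambda)^\gamma$. The image of the multiplication map
$$\bigoplus_{\gamma\in\cS}F\otimes\ker\Phi_\gamma(\lambda_R)\longrightarrow M_R$$
is a $\lieg\otimes R$-submodule. By Lemma \ref{resolution} the map is injective modulo $\maxm$, so it is split injective over $R$ in each depth. Its cokernel is therefore a deformation of $L(\lambda)$, with highest weight $\lambda_R$.
\end{proof}

\section{Polynomial equations from Dynkin diagrams}

\subsection{Edges and triangles}
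For $i\neq j$ write $b_{ij}=-a_{ij}$. We compute $D_\gamma=\det\Phi_\gamma$, up to sign, when $\gamma$ is a sum of at most three distinct simple roots. The diagonal entries of $A$ play no role here.

\subsubsection{}\label{edge}
For a vertex one has $D_{\alpha_i}=\lambda_i$. For an edge $\{1,2\}$, formula \eqref{defPhi} gives
\begin{equation}\label{Dedge}
D_{\alpha_1+\alpha_2}=(\lambda_1+b_{12})(\lambda_2+b_{21})-\lambda_1\lambda_2=b_{21}\lambda_1+b_{12}\lambda_2+b_{12}b_{21}.
\end{equation}
At a zero of this linear function the kernel has dimension one, since the corank of a matrix is at most the order of vanishing of its determinant.

\subsubsection{}\label{triangle}
Take a triangle $\{1,2,3\}$ with $b_{12}=1+\delta$ and all the other $b_{ij}$ equal to $1$. With the columns in the order $123$, $132$, $213$, $231$, $312$, $321$, the matrix $\Phi$ is
$$\begin{pmatrix}
\lambda_1&0&\lambda_1+1+\delta&\lambda_1+2+\delta&0&0\\
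0&\lambda_1&0&0&\lambda_1+1&\lambda_1+2+\delta\\
\lambda_2+1&\lambda_2+2&\lambda_2&0&0&0\\
0&0&0&\lambda_2&\lambda_2+2&\lambda_2+1\\
\lambda_3+2&\lambda_3+1&0&0&\lambda_3&0\\
0&0&\lambda_3+2&\lambda_3+1&0&\lambda_3
\end{pmatrix}.$$
Put $S=\lambda_1+\lambda_2+\lambda_3+3$. Expanding the determinant gives
\begin{equation}\label{Dtriangle}
D_{\alpha_1+\alpha_2+\alpha_3}=3S^2+\delta(4\lambda_2+2\lambda_3+9)S+\delta^2(\lambda_2+2)(\lambda_2+\lambda_3+3).
\end{equation}
We use two cases. In each we fix \emph{base labels} $\lambda_i^0$ and set $x_i=\lambda_i-\lambda_i^0$.
\begin{enumerate}
\item The \emph{linear triangle} has $\delta=0$ and $\lambda^0=(-1,-1,-1)$. The determinant is $3(x_1+x_2+x_3)^2$. We set $E=x_1+x_2+x_3$ and $m=2$.
\item The \emph{quadratic triangle} has $\delta=3$ and $\lambda^0=(-1,-1,-2)$. The determinant is a polynomial $q(x_1,x_2,x_3)$ with integer coefficients. We set $E=q$ and $m=1$.
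\end{enumerate}
In the second case, take $x=(-4Y-3Z,\,2Y,\,3Z-Y)$. Then $S=-1-3Y$, and \eqref{Dtriangle} becomes
$$3(1+3Y)^2-3(1+3Y)(1+6Y+6Z)+9(1+2Y)(Y+3Z).$$
This simplifies to the identity on which the construction rests:
\begin{equation}\label{parabola}
q(-4Y-3Z,\,2Y,\,3Z-Y)=9(Z-Y^2).
\end{equation}

\subsubsection{}\label{local}
\begin{lemma}
There is a constant $\varepsilon_0\in\,]0,1[$ with the following property. For either triangle $\gamma$, suppose that $|x_i|<\varepsilon_0$ for $i=1,2,3$, and that $E=0$. Then $D_\beta\neq0$ for every vertex and every edge $\beta$ of the triangle. Moreover $\ker\Phi_\gamma$ has dimension $m$, and locally $E$ generates the ideal of minors of $\Phi_\gamma$ of size $7-m$.
\end{lemma}
\begin{proof}
At the base labels the vertices give $-1$ or $-2$, and by \eqref{Dedge} so do the edges. The first assertion follows by continuity. For the quadratic triangle, \eqref{parabola} shows that $q$ has non-zero differential at the origin, which gives the other assertions.

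Consider the linear triangle. At $x=0$ the equations $\Phi y=0$ read
$$y(123)=y(231)=y(312),\qquad y(132)=y(213)=y(321).$$
So the corank there is $2$. Near the origin we may bring $\Phi_\gamma$ to the form $\operatorname{diag}(1,1,1,1,\Psi)$, where $\det\Psi$ is a unit times $E^2$. It is enough to show that $\Psi$ vanishes on the plane $E=0$. Indeed, it is then $E$ times an invertible matrix.

Put $u_1=u_{12}$, $u_2=u_{23}$ and $u_3=u_{31}$. On the plane $E=0$ the Bethe equations reduce to $u_2=u_1-x_2$ and $u_3=u_2-x_3$. Numbers $u_1,u_2,u_3\notin\{0,1\}$ come from a point $t$ if and only if
$$u_1u_2u_3=(u_1-1)(u_2-1)(u_3-1),$$
since $t_2/t_1=1-1/u_1$, and so on cyclically. At $x=0$ this condition is $3u_1^2-3u_1+1=0$. It has two simple roots, which give $t=(1,\omega,\omega^2)$ and $t=(1,\omega^2,\omega)$, where $\omega$ is a primitive cube root of unity. The ratio $y_t(123)/y_t(132)$ equals $\omega^2$ for the first and $\omega$ for the second, so the two vectors $y_t$ are independent. Both solutions persist for small $x$ in the plane. By Lemma \ref{bethe} the corank is at least $2$ there, that is $\Psi=0$.
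\end{proof}

\subsection{The graph of a system of equations}
Let $X\subset\bbA^k$ be the scheme over $\bbZ$ defined by finitely many polynomials $P_j\in\bbZ[\xi_1,\dots,\xi_k]$. Choose homogeneous polynomials $\widehat P_j\in\bbZ[\xi_0,\dots,\xi_k]$, of positive degree, with $\widehat P_j(1,\xi_1,\dots,\xi_k)=P_j$.

\subsubsection{}\label{system}
\begin{lemma}
There are a finite set of variables containing $\xi_0,\dots,\xi_k$ and a further variable $o$, and a finite system $\Sigma$ of equations of the two forms
$$v+v'+v''=0,\qquad q(v,v',v'')=0,$$
with the following property. Over any $\bbZ[1/6]$-algebra, $\Sigma$ is equivalent to the equations $\widehat P_j=0$ together with equations $v=g_v(\xi_0,\dots,\xi_k)$, one for each variable $v$. Here the $g_v$ are polynomials with integer coefficients and no constant term, with $g_o=0$ and $g_{\xi_i}=\xi_i$.
\end{lemma}
\begin{proof}
The equation $o+o+o=0$ gives $o=0$. Given $v$ and $v'$, an equation of the first form introduces a new variable equal to $-v-v'$. In this way we obtain negatives, sums and integer multiples. We can also impose $v=v'$, in the form $v+(-v')+o=0$.

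To square a variable $Y$, introduce a new variable $Z$, then variables equal to $-4Y-3Z$, $2Y$ and $3Z-Y$, and impose $q=0$ on these three. By \eqref{parabola} this says that $Z=Y^2$. To multiply $Y$ and $Y'$, introduce a new variable $Z$ and impose $2Z=(Y+Y')^2-Y^2-Y'^2$.

We can thus introduce a variable equal to each $\widehat P_j$, and we equate it with $o$.
\end{proof}

\subsubsection{}\label{graph}
Fix an integer $d\geq1$. We define a graph $\Gamma$, base labels $\lambda_i^0$, and integers $b_{ij}$ for adjacent vertices $i,j$.
\begin{enumerate}
\item Take one vertex for each variable.
\item For each equation of $\Sigma$ take a new triangle, which is linear or quadratic according to the form of the equation. Its base labels and its $b_{ij}$ are those of section \ref{triangle}. All vertices outside the triangles have base label $-1$.
\item Join the three vertices of this triangle to the variables $v,v',v''$ of the equation, in order. Each of the three joins is a path of length two through a new vertex. On the edges of these paths put $b_{ij}=b_{ji}=-\lambda_i^0-\lambda_j^0$, which is $2$ or $3$.
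\item Join $o$ to $\xi_0$ by an edge with $b_{o\xi_0}=d$ and $b_{\xi_0o}=1$.
\end{enumerate}
Let $I$ be the vertex set. Let $\cG\subset Q^+$ consist of the triangles in (2) and the edges in (3) and (4). The elements of $\cG$ are pairwise incomparable. Every other clique is a vertex, or an edge of one of the triangles.

Set $x_i=\lambda_i-\lambda_i^0$. For each $\gamma\in\cG$ we define a polynomial $E_\gamma$. For a triangle it is the polynomial $E$ of section \ref{triangle}. For an edge $\{i,j\}$ in (3) it is $x_i+x_j$. For the edge in (4) it is $x_o+dx_{\xi_0}-1$. By \eqref{Dedge} and \eqref{Dtriangle}, in every case
\begin{equation}\label{DE}
D_\gamma\in\{\pm E_\gamma,\ \pm2E_\gamma,\ \pm3E_\gamma,\ \pm3E_\gamma^2\}.
\end{equation}

\subsubsection{}\label{iota}
Define a polynomial map $\iota$ from $\bbA^k$ to the space $\bbA^I$ of labels as follows. At the vertex of a variable $v$, put
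$$x_v=g_v(1/d,\,z_1/d,\dots,z_k/d).$$
Along each path in (3) starting at $v$, give $x$ the value $-x_v$ at the middle vertex and the value $x_v$ at the vertex of the triangle.

\begin{lemma}
Over $\bbZ[1/(6d)]$, the map $\iota$ is an isomorphism from $X$ onto the closed subscheme of $\bbA^I$ defined by the $E_\gamma$, $\gamma\in\cG$.
\end{lemma}
\begin{proof}
The equations of the edges in (3) copy the value $x_v$ to the vertices of the triangles joined to $v$. The equations of the triangles then say that the $x_v$ solve $\Sigma$. In particular $x_o=0$, so the remaining equation says that $x_{\xi_0}=1/d$. Put $z_i=dx_{\xi_i}$. By homogeneity, $\widehat P_j(1/d,z/d)$ is a unit times $P_j(z)$. Now apply Lemma \ref{system}.
\end{proof}

\section{Murphy's law}

\subsection{The main theorem}

\subsubsection{}\label{murphy}
\begin{theorem}
Let $X$ be an affine scheme of finite type over $\bbQ$, and let $K$ be a non-empty compact subset of $X(\bbC)$. There exist an invertible Borcherds-Cartan matrix $A$ with negative entries, a closed embedding $\iota:X\to\lieh^*$ defined over $\bbQ$, a finite set $\cG\subset Q^+$ and integers $m_\gamma\in\{1,2\}$, with the following properties.
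\begin{enumerate}
\item For every $z\in K$, the normalized character of $L(\iota(z))$ is
$$\chi=\frac{1-\sum_{\gamma\in\cG}m_\gamma e^{-\gamma}}{1-\sum_{i\in I}e^{-\alpha_i}}.$$
\item If $\mu\in\lieh^*$ and $L(\mu)$ has normalized character $\chi$, then $\mu\in\iota(X(\bbC))$.
\item For every $z\in K$, the deformation ring of $L(\iota(z))$ is the completed local ring of $X_\bbC$ at $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Define $X$ in some $\bbA^k$ by polynomials with integer coefficients, and make the construction of section \ref{graph}. The $g_v$ have no constant term and do not depend on $d$. So we can choose $d$ so large that $|x_i|<\varepsilon_0$ on $\iota(K)$, for all $i\in I$. On $\iota(K)$ the labels are then non-zero and of modulus at most $3$.

Put $a_{ij}=-b_{ij}$ for adjacent vertices. Take $C=3$, $b=\max(4,d)$ and an integer $B>2C(1+b)^{|I|-1}$. Put $a_{ij}=-B$ for distinct non-adjacent vertices, and $a_{ii}=-|I|B$. Then $A$ is strictly diagonally dominant, hence invertible. The labels therefore identify $\lieh^*$ with $\bbA^I$, and $\iota$ is a closed embedding by Lemma \ref{iota}.

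Take $z\in K$ and $\lambda=\iota(z)$. We determine the set $\cS$ of $\gamma\neq0$ for which $\Phi_\gamma(\lambda)$ is not bijective. By Proposition \ref{confine} it consists of cliques. It contains no vertex, since the labels are non-zero. By Lemma \ref{local} it contains no edge of a triangle. It contains $\cG$, by \eqref{DE} and Lemma \ref{iota}. Hence $\cS=\cG$, which is a finite set of pairwise incomparable elements.

By section \ref{edge} and Lemma \ref{local}, one has $m_\gamma=2$ for the linear triangles and $m_\gamma=1$ for the other elements of $\cG$. Moreover $J_\gamma$ is generated by $E_\gamma$. Now (1) follows from Lemma \ref{resolution}, and (3) follows from Proposition \ref{defring} and Lemma \ref{iota}.

Finally, suppose that $L(\mu)$ has normalized character $\chi$. Then $N(\mu)$ and $N(\lambda)$ have the same dimension in each depth. For $\gamma\in\cG$, Lemma \ref{resolution} gives $N(\mu)^\gamma\neq0$ and $N(\mu)^{\gamma-\alpha_i}=0$ for all $i$. So $\mu\in V_\gamma$, and $E_\gamma(\mu)=0$ by \eqref{DE}. Assertion (2) follows from Lemma \ref{iota}.
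\end{proof}

\subsubsection{}
{\bf Remark.} Multiplying $A$ by a positive integer does not change $\lieg$, and it multiplies all labels by that integer. So if $z$ is a rational point, we may arrange that $\iota(z)$ is integral.

\subsection{Consequences}

\subsubsection{}
Choose $K$ to be a point, or a compact set which is Zariski dense in $X(\bbC)$, or the whole of $X(\bbC)$ when this is finite. We obtain the following.

\begin{corollary}\leavevmode
\begin{enumerate}
\item The completed local ring of any scheme of finite type over $\bbQ$, at any complex point, is the deformation ring of a simple highest weight module over a generalized Kac-Moody algebra.
\item Every non-empty affine variety over $\bbQ$ is isomorphic to the Zariski closure of a set $\{\mu\in\lieh^*\,|\,e^{-\mu}\car L(\mu)=\chi\}$.
\item For every number field there is a normalized character which occurs only for the Galois conjugates of a single weight, whose labels generate that field.
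\end{enumerate}
\end{corollary}

For example, for each $n\geq1$ there is a simple module of integral highest weight whose deformation ring is $\bbC[t]/(t^{n+1})$. It deforms non-trivially to order $n$ and no further.

\section{Kac-Moody algebras}\label{kacmoody}

\subsection{Universality of singular vectors}

\subsubsection{}
Let $A$ be a generalized Cartan matrix, and let the labels of $\lambda$ be non-negative integers. Let $L_\bbZ(\lambda)\subset L(\lambda)$ be the lattice generated from $v_\lambda$ by the divided powers of the $f_i$. It is stable under the $e_i$. For a prime $p$, the \emph{Weyl module} is $\bbF_p\otimes L_\bbZ(\lambda)$.

The depths used below are sums of distinct simple roots. In such a depth the higher divided powers of the $e_i$ act by zero, so a non-zero vector is \emph{primitive} exactly when it is killed by all the $e_i$.

\subsubsection{}\label{km}
\begin{theorem}
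Let $X$ be a closed subscheme of $\bbA^k$ over $\bbZ$. There exist a generalized Cartan matrix $A$ with entries at least $-4$, a finite set $\cG\subset Q^+$ and a polynomial map $\iota:\bbA^k\to\bbA^I$ over $\bbZ$, with the following properties.
\begin{enumerate}
\item The functions $z_1-1,\dots,z_k-1$ are among the coordinates of $\iota(z)$.
\item One has $\lambda\in\bigcap_{\gamma\in\cG}V_\gamma$ if and only if the vector of labels of $\lambda$ lies in $\iota(X(\bbC))$.
\item Let $p\geq5$ be prime, and let the labels of $\lambda$ be positive integers. The Weyl module $\bbF_p\otimes L_\bbZ(\lambda)$ has a primitive vector of depth $\gamma$ for every $\gamma\in\cG$ if and only if the vector of labels, reduced modulo $p$, lies in $\iota(X(\bbF_p))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Make the construction of section \ref{graph} with $d=1$. Put $a_{ii}=2$, put $a_{ij}=-b_{ij}$ for adjacent vertices, and put $a_{ij}=0$ otherwise. The map $\iota$ has integer coefficients, and its label at the vertex $\xi_i$ is $z_i-1$. This gives (1).

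Each $\gamma\in\cG$ is a clique, hence free. By Corollary \ref{free}, $V_\gamma$ is the zero set of $D_\gamma$. So (2) follows from \eqref{DE} and Lemma \ref{iota}.

Now let the labels be positive integers, and take $\beta\preceq\gamma\in\cG$. No simple root is repeated in $\beta$, so the vectors $f_wv_\lambda$ of depth $\beta$ span $L_\bbZ(\lambda)^\beta$ over $\bbZ$. They are independent by Corollary \ref{free}. Hence the $e_i$ act on the vectors of depth $\gamma$ in the Weyl module through the reduction of $\Phi_\gamma(\lambda)$ modulo $p$. A primitive vector of that depth exists if and only if $p$ divides $D_\gamma(\lambda)$. Since $p\geq5$, assertion (3) also follows from \eqref{DE} and Lemma \ref{iota}.
\end{proof}

\subsection{Undecidability}

\subsubsection{}\label{undecidable}
For a fixed matrix $A$, consider the following problem. Given $\gamma_1,\dots,\gamma_r\in Q^+$, decide whether there is an integral weight $\lambda$ such that $M(\lambda)$ has singular vectors of all these depths. If $A$ is symmetrizable, then by section \ref{kk} this amounts to solving finitely many linear systems in integers, so it is decidable.

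\begin{corollary}
There is a generalized Cartan matrix for which this problem is undecidable.
\end{corollary}
\begin{proof}
Let $H$ be a recursively enumerable set of positive integers which is not recursive. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is $P\in\bbZ[\xi_1,\dots,\xi_k]$ such that a positive integer $n$ lies in $H$ if and only if $P(n,z_2,\dots,z_k)=0$ has a solution in integers. Apply Theorem \ref{km} to the scheme $P=0$.

By part (1) of that theorem, $\iota(z)$ is integral if and only if $z$ is. Let $i$ be the vertex whose label is $z_1-1$. By the representation theory of $\mathfrak{sl}_2$, one has $\lambda\in V_{n\alpha_i}$ if and only if $\lambda_i=n-1$. So the problem has a positive answer for the set $\cG\cup\{n\alpha_i\}$ if and only if $n\in H$.
\end{proof}

\subsection{Weyl modules}

\subsubsection{}\label{modp}
\begin{corollary}
Let $X$, $A$ and $\cG$ be as in Theorem \ref{km}, and let $p\geq5$ be prime. Among the label vectors in $\{1,\dots,p\}^I$, exactly $|X(\bbF_p)|$ give a Weyl module having a primitive vector of depth $\gamma$ for every $\gamma\in\cG$.
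\end{corollary}

This is immediate from parts (1) and (3) of the theorem. For example, take $X$ to be defined by $\xi^3=2$. Then there are three such label vectors exactly when $p$ splits completely in $\bbQ(\sqrt[3]{2})$, which is not a congruence condition on $p$. In characteristic zero the modules $L(\lambda)$ with these labels have no primitive vectors of the depths in $\cG$, and the path crystals attached to them do not depend on $p$.

\end{document}
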